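# Cuspidal $\ell$-modular representations of reductive $p$-adic groups distinguished by a Galois involution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F/F_0$ be an unramified quadratic extension of $p$-adic fields, $p\neq2$, and $\mathbf H$ a tamely ramified connected reductive $F_0$-group whose Weyl group has order prime to $p$. Let $\ell\ne p$ be an odd prime larger than the number of positive roots of $\mathbf H$. We prove that every non-singular cuspidal $\ell$-modular representation of $\mathbf H(F)$ distinguished by $\mathbf H(F_0)$ occurs in the reduction of a distinguished cuspidal $\ell$-adic representation. The group $G_2$ shows that some bound on $\ell$ is needed. The proof rests on a formula for the Galois periods of Bessel functions of finite reductive groups.

*2010 Mathematics Subject Classification:* 22E50, 11F70, 20C20, 20C33.

*Keywords:* Bessel functions, cuspidal representations, distinction, lifting, modular representations.

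## 1. Introduction

**1.1.** Let $F/F_0$ be a quadratic extension of $p$-adic fields, $p\neq2$, with non-trivial automorphism $\sigma$. Given a connected reductive $F_0$-group $\mathbf H$, put $G=\mathbf H(F)$ and $H=\mathbf H(F_0)$. A representation of $G$ is *distinguished* if it has a non-zero $H$-invariant linear form. Fix a prime $\ell\ne p$.

**Problem 1.1.** *Does every distinguished cuspidal $\overline{\mathbb F}_\ell$-representation of $G$ come, by reduction mod $\ell$, from a distinguished cuspidal $\overline{\mathbb Q}_\ell$-representation?*

The difficulty is that a cuspidal $\overline{\mathbb F}_\ell$-representation may also occur in the reduction of parabolically induced representations. Its invariant form could then be inherited from these alone.

**1.2.** For $\mathrm{GL}_n$ the answer is known. Supercuspidal representations were treated by Sécherre [Se], and by Cui, Lanard and Lu [CLL] for arbitrary closed subgroups. Kurinczuk, Matringe and Sécherre reduced the general case to finite groups [KMS1]. They then proved that the answer is positive for odd $\ell$ [KMS2]. The quaternionic form of $\mathrm{GL}_2$ is studied in [LL].

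The proof in [KMS2] compares two evaluations of a Rankin–Selberg $\gamma$-factor. It relies on the mirabolic subgroup and on the classification of cuspidal representations of $\mathrm{GL}_n$. To our knowledge, nothing was known for non-supercuspidal cuspidal representations outside type A.

**1.3.** As pointed out in [KMS2], cuspidal representations of other groups may have no lift at all. We therefore ask only that they *occur* in a reduction.

Under the hypotheses below, a cuspidal representation is built by Yu's construction from a cuspidal representation of a finite reductive group. We call it *non-singular* when the latter can be taken generic (§3.1). In characteristic $0$, this is the class studied in [Ka2]. For inner forms of $\mathrm{GL}_n$ it is no restriction. In general it includes the non-supercuspidal representations arising from the Steinberg representation, which exist for arbitrarily large $\ell$.

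**Theorem 1.2.** *Assume that:*

- *the extension $F/F_0$ is unramified;*
- *$\mathbf H$ splits over a tamely ramified extension, and $p$ does not divide the order of its Weyl group;*
- *$\ell$ is odd and larger than the number of positive roots of $\mathbf H$.*

*Let $\mu:H\to\{\pm1\}$ be a character. Then every $\mu$-distinguished non-singular cuspidal $\overline{\mathbb F}_\ell$-representation of $G$ occurs in the reduction of a $\mu$-distinguished integral cuspidal $\overline{\mathbb Q}_\ell$-representation.*

There is no condition on the depth, and $\mathbf H$ need not be quasi-split. The character $\mu$ is included because of its role in Prasad's conjecture [Pr]. In the following case we get the exact analogue of the theorem of [KMS2].

**Corollary 1.3.** *Assume moreover that $\mathbf H$ has connected centre. Let $\pi$ be a non-singular cuspidal $\overline{\mathbb F}_\ell$-representation of depth $0$, induced from the stabilizer of a hyperspecial vertex. If $\pi$ has a cuspidal lift, then it is $\mu$-distinguished if and only if it has a $\mu$-distinguished cuspidal lift.*

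**1.4.** Most of the work concerns a connected reductive group $\mathbf H$ over $\mathbb F_q$ with connected centre. For the moment, write $G=\mathbf H(\mathbb F_{q^2})$ and $H=\mathbf H(\mathbb F_q)$.

Twisting $\mathbf H$ by the Chevalley involution gives a second subgroup $H^{\rm op}$ of $G$. For $\mathrm{GL}_n$ it is the unitary group. On the dual side we get an inclusion $H^*\subseteq G^*$, where $H^*$ is dual to $H^{\rm op}$. The generic $\ell$-adic representations $\Pi_s$ of $G$ are labelled by the semisimple classes of $G^*$, and the generic modular ones $\tau_s$ by the $\ell$-regular semisimple classes.

Our first step (Theorem 4.1) is the formula
$$\sum_{h\in H}B_s(h)=\frac{|G|}{|H^{\rm op}|}\cdot\frac{\dim\Pi_s^{\rm op}}{\dim\Pi_s},\qquad s\in H^*.$$
Here $B_s$ is the Bessel function of $\Pi_s$, and $\Pi_s^{\rm op}$ is the generic representation of $H^{\rm op}$ with label $s$. For $\mathrm{GL}_n$ this is a theorem of Anandavardhanan and Matringe [AM], and we follow their comparison of Bruhat cells. In place of Shintani descent for $\mathrm{GL}_n$, we use an inequality coming from a theorem of Dudas [Du]. A count of dimensions forces it to be an equality.

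**1.5.** Next, given a parabolic subgroup defined over $\mathbb F_q$, we sum the $H$-conjugates of the projector onto one part of the Jacquet module. This operator kills cuspidal representations in any characteristic. The formula above gives its eigenvalue on each generic $\ell$-adic representation. Modulo $\ell$, that eigenvalue is the index of a Levi subgroup in a centralizer in $H^*$, up to a power of $q$.

This yields an obstruction to distinction for every $\ell\neq p$ (Theorem 5.2). It is a relative version of the Geck–Hiss–Malle criterion for cuspidality of the modular Steinberg representation [GHM], and it replaces the $\gamma$-factors of [KMS2]. When the obstruction vanishes and $\ell$ is large, a Sylow $\ell$-subgroup of the centralizer contains a regular element. This element provides the cuspidal representation we need.

Finally, we show that the invariant form itself lifts. This stronger statement survives the passage to disconnected centres and to the groups occurring in Yu's construction.

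**1.6.** Theorem 1.2 fails for $G_2$ and $\ell=3$ (§5.6), but we do not claim that our bound on $\ell$ is optimal. We do not treat singular cuspidal representations. Nor do we treat ramified extensions, where other finite symmetric pairs appear. In particular, Theorem 1.2 does not contain the results of [KMS2].

## 2. Notation

**2.1.** Representations are smooth. We fix an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$, and write $\mathcal O=\overline{\mathbb Z}_\ell$. If $U$ is a finite group, $e_U$ is the average of its elements. We write $n_p$ for the $p$-part of an integer $n$, and $n_{p'}=n/n_p$.

A representation of a finite reductive group is *generic* if it is irreducible and contains a non-degenerate character of a maximal unipotent subgroup. A function $f$ on such a group is a *cusp form* if $\sum_{u\in U}f(gu)=0$ for all $g$ and all unipotent radicals $U$ of proper parabolic subgroups. It is a *generic cusp form* if its right translates span a direct sum of generic cuspidal representations.

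**2.2.** Let a pro-$p$-group $P$ act transitively on a set, compatibly with involutions $\sigma$ of both. Since $p$ is odd, the fixed points form a single non-empty orbit under $P^\sigma$ (Glauberman's lemma). We use this freely. The next lemma is classical.

**Lemma 2.1.** *Let $\eta$ be an irreducible complex representation of $P$. Then $\dim\eta^{P^\sigma}$ is $1$ if $\eta\circ\sigma\simeq\eta^\vee$, and $0$ otherwise.*

*Proof.* We may assume that $P$ is finite. Exchanging the two factors defines an involution of $(\eta\otimes(\eta\circ\sigma))^P$. Its trace is the average of $\operatorname{tr}\eta(x\sigma(x))$ over $x\in P$. In $P\rtimes\langle\sigma\rangle$, each $x\sigma$ is uniquely the product of a conjugate of $\sigma$ and an element of $P$ commuting with that conjugate. The trace is therefore the average of $\operatorname{tr}\eta(u^2)$ over $u\in P^\sigma$, which is $\dim\eta^{P^\sigma}$. ∎

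**Lemma 2.2.** *Let $\sigma$ be an involution of a locally profinite group, $K$ a subgroup, and $A$ a normal pro-$p$-subgroup of $K$. For every $u\in K\cap\sigma(A)$, the coset $uA$ contains a $\sigma$-fixed element lying in a pro-$p$-group.*

*Proof.* The group $B=A\cap\sigma(A)$ is normalized by $u$ and $\sigma(u)$, and contains their commutator. Hence $u\sigma(u)B$ is a $\sigma$-stable coset in a pro-$p$-group. It contains a fixed point, and it lies in $uA$. ∎

## 3. The main result

We keep the hypotheses of Theorem 1.2 and reduce it to a statement about finite groups. We view $G$ as the group of $F_0$-points of $\mathbf G=\mathrm{Res}_{F/F_0}\mathbf H_F$.

**3.1.** A *datum* in the sense of Yu [Yu] consists of:

- twisted Levi subgroups $\mathbf G^0\subseteq\dots\subseteq\mathbf G^d=\mathbf G$, with $Z(\mathbf G^0)/Z(\mathbf G)$ anisotropic;
- a vertex $x$ of the reduced building of $\mathbf G^0$;
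- characters $\phi_i$ of $G^i$ satisfying Yu's conditions;
- an irreducible representation $\rho$ of $G^0_x/G^0_{x,0+}$ whose restriction to $\mathcal G=G^0_{x,0}/G^0_{x,0+}$ is cuspidal.

It defines an open subgroup $K$ of $G$, compact modulo the centre, with normal subgroups $K_+\subseteq K_{0+}\subseteq K_0$. The group $K_{0+}$ is pro-$p$, and
$$K/K_{0+}\simeq G^0_x/G^0_{x,0+},\qquad K_0/K_{0+}\simeq\mathcal G.$$
The $\phi_i$ define a character $\vartheta$ of $K_+$ and a representation $\kappa$ of $K$. The restriction of $\kappa$ to $K_{0+}$ is the unique irreducible representation containing $\vartheta$.

Over $\overline{\mathbb F}_\ell$ or $\overline{\mathbb Q}_\ell$, the representation $\pi=\text{c-Ind}_K^G(\kappa\otimes\rho)$ is irreducible and cuspidal, and every irreducible cuspidal representation is of this form [Fi]. We call $\pi$ *non-singular* if it has a datum for which $\rho|_{\mathcal G}$ contains a generic representation.

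For a datum over $\overline{\mathbb F}_\ell$, the Teichmüller lifts of the $\phi_i$ define lifts $\widetilde\vartheta$ and $\widetilde\kappa$ with finite image.

**3.2.** Here is the statement about finite groups. It will be proved in §5.5.

**Proposition 3.1.** *Let $\mathsf H$ be a simply connected semisimple group over $\mathbb F_q$, with $q$ odd. Let $\ell\nmid q$ be an odd prime larger than its number of positive roots. Then every left $\mathsf H(\mathbb F_q)$-invariant generic cusp form $\mathsf H(\mathbb F_{q^2})\to\overline{\mathbb F}_\ell$ is the reduction of a left $\mathsf H(\mathbb F_q)$-invariant cusp form with values in $\mathcal O$.*

Note that such an $\ell$ does not divide the order of the Weyl group. Hence it is a good prime, and it does not divide the order of the centre.

**3.3.** Let $\pi$ be as in Theorem 1.2. By Mackey's formula, we may conjugate its datum so that
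$$\operatorname{Hom}_{K\cap H}(\kappa\otimes\rho,\mu)\neq0.\tag{3.1}$$

**Lemma 3.2.** *After conjugating the datum by an element of $K$, the groups $\mathbf G^i$ and the vertex $x$ are $\sigma$-stable, and $\widetilde\vartheta\circ\sigma=\widetilde\vartheta^{-1}$.*

*Proof.* By (3.1), the character $\widetilde\vartheta$ is trivial on $K_+\cap H$. We apply [HM, Proposition 5.7], whose Hypothesis C holds here by [Ka1, §3.5]. That result involves only $\widetilde\vartheta$. It says that, after conjugation by $K$, the $\mathbf G^i$ are $\sigma$-stable and $\widetilde\vartheta$ is defined by characters $\phi_i'$ with $\phi'_i\circ\sigma=\phi_i'^{-1}$.

Put $y=\sigma(x)$. Let $K_{y,+}$ and $\widetilde\vartheta_y$ be defined by the $\phi_i'$ at the point $y$. Then $\sigma$ maps $A=\ker\widetilde\vartheta$ onto $\ker\widetilde\vartheta_y$. It remains to prove that $y=x$.

Suppose not, and choose an apartment of $\mathbf G^0$ containing $x$ and $y$. The direction $y-x$ defines a proper parabolic subgroup of $G$. Let $U$ be its unipotent radical. Over a tame splitting field, $K\cap U$ lies in a product of root subgroups $U_{\alpha,x,r_\alpha}$ with $\alpha(y-x)>0$. Here $r_\alpha=0$ for the roots of $\mathbf G^0$, and $r_\alpha$ is half the depth of $\phi_i$ for the roots of $\mathbf G^{i+1}$ outside $\mathbf G^i$.

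Since $U_{\alpha,x,r}\subseteq U_{\alpha,y,r+}$, we get $K\cap U\subseteq K_{y,+}$. Moreover $\widetilde\vartheta_y$ is trivial on $K\cap U$. Indeed, $\phi_i'$ is trivial on $U\cap G^i$, and Yu extends it trivially to the other root subgroups. Thus $K\cap U\subseteq\sigma(A)$.

The group $A$ acts trivially on $\kappa\otimes\rho$, and $\mu$ is trivial on pro-$p$-groups. By Lemma 2.2, a non-zero form in (3.1) is therefore $K\cap U$-invariant. By Mackey's formula, $\pi$ has non-zero $U$-coinvariants. This contradicts its cuspidality. ∎

**3.4.** The groups $K$, $K_0$ and $K_{0+}$ are now $\sigma$-stable. Since $F/F_0$ is unramified, we have $\mathcal G=\mathsf H(\mathbb F_{q^2})$ for a connected reductive group $\mathsf H$ over the residue field $\mathbb F_q$ of $F_0$, and $\sigma$ acts as its Frobenius. This group has no more roots than $\mathbf H$.

Let $\mathcal G_{\rm sc}$ and $\mathcal H_{\rm sc}$ be the groups of $\mathbb F_{q^2}$-points and $\mathbb F_q$-points of the simply connected cover of its derived group. Let $\mathcal G^+$ be the image of $\mathcal G_{\rm sc}$ in $\mathcal G$. It is perfect, since $q^2\geq9$.

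By Lemma 2.1, the $K_{0+}\cap H$-invariants of $\widetilde\kappa$ form a line. The group $K\cap H$ acts on it by a character $\chi_0$ of finite order. Put $\chi=\mu\chi_0^{-1}$. For every representation $\rho'$ of $K/K_{0+}$, in either characteristic, we have
$$\operatorname{Hom}_{K\cap H}(\kappa\otimes\rho',\mu)\simeq\operatorname{Hom}_{K\cap H}(\rho',\chi),\tag{3.2}$$
with $\widetilde\kappa$ in place of $\kappa$ in characteristic $0$.

The representations $\widetilde\kappa^\vee\circ\sigma$ and $\widetilde\kappa$ differ by a character of $K/K_{0+}$, which is trivial on $\mathcal G^+$. Hence $\chi^2$ is trivial on the image of $\mathcal H_{\rm sc}$. Since $\mathcal H_{\rm sc}$ is generated by elements of $p$-power order, $\chi$ is trivial on this image as well.

Choose a $\sigma$-stable, discrete, torsion-free, cocompact subgroup $Z_0$ of the centre of $G$. We may assume that $\rho$ and $\widetilde\kappa$ are trivial on $Z_0$, and $\mu$ on $Z_0\cap H$. The group $\mathcal K=K/Z_0K_{0+}$ is finite and contains $\mathcal G$. Since $Z_0\cap K_0=\{1\}$, the image $\mathcal K_H$ of $K\cap H$ meets $\mathcal G$ in $\mathsf H(\mathbb F_q)$, and $\chi$ descends to $\mathcal K_H$.

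**3.5.** *Proof of Theorem 1.2.* Fix a non-zero $\xi\in\operatorname{Hom}_{\mathcal K_H}(\rho,\chi)$. Let $\Lambda$ be the module of functions $\mathcal K\to\mathcal O$ which are left $(\mathcal K_H,\chi)$-equivariant and whose sums over the unipotent radicals of proper parabolic subgroups of $\mathcal G$ vanish. We claim that each coefficient $f(k)=\xi(\rho(k)v)$ is the reduction of an element of $\Lambda$.

It suffices to work on one double coset $\mathcal K_H\mathcal G^+k$. By Clifford theory, $g\mapsto f(gk)$ is a generic cusp form on $\mathcal G_{\rm sc}$. It is left $\chi$-equivariant under the preimage $\mathcal H_1$ of $\mathsf H(\mathbb F_q)$, hence left $\mathcal H_{\rm sc}$-invariant. Lift it by Proposition 3.1.

The map $g\mapsto g^{-1}\sigma(g)$ embeds $\mathcal H_1/\mathcal H_{\rm sc}$ in the centre of $\mathcal G_{\rm sc}$. This quotient thus has order prime to $\ell$, and we may project the lift onto the $\chi$-eigenspace. The result descends to $\mathcal G^+$ and extends to $\mathcal K_H\mathcal G^+k$ by equivariance. This proves the claim.

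It follows that $\rho$ occurs in the reduction of an irreducible constituent $\widetilde\rho$ of $\Lambda\otimes\overline{\mathbb Q}_\ell$. This constituent is $\chi$-distinguished, and its restriction to $\mathcal G$ is cuspidal. Hence
$$\widetilde\pi=\text{c-Ind}_K^G(\widetilde\kappa\otimes\widetilde\rho)$$
is irreducible, cuspidal and integral. It is $\mu$-distinguished by (3.2), and its reduction contains $\pi$. ∎

It remains to prove Proposition 3.1, and Corollary 1.3 (see §5.4).

## 4. Periods of Bessel functions

We change notation. From now on, $\mathbf H$ is a connected reductive group over $\mathbb F_q$, where $q$ is a power of $p$, and $\sigma$ is its Frobenius endomorphism. We put $G=\mathbf H^{\sigma^2}$ and $H=\mathbf H^\sigma$. For a $\sigma$-stable subgroup $\mathbf L$, we put $L=\mathbf L^{\sigma^2}$ and $L_H=\mathbf L^\sigma$.

Until the end of §5.4, the centre of $\mathbf H$ is *connected*, in the sense that the character lattice modulo the root lattice is torsion-free. Levi subgroups inherit this property.

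**4.1.** Fix a $\sigma$-stable pinning, with torus $\mathbf T$ and maximal unipotent subgroup $\mathbf N$. Let $w_0$ be the longest element of the Weyl group $W$. Let $c$ be the pinned automorphism inducing $-w_0$, composed with conjugation by the element of the adjoint torus on which all simple roots equal $-1$. It is an involution commuting with $\sigma$. Put
$$\sigma'=\sigma c,\qquad H^{\rm op}=\mathbf H^{\sigma'}\subseteq G .$$

Fix a non-trivial character $\psi_0$ of $\mathbb F_{q^2}/\mathbb F_q$. Define $\psi(u)=\psi_0(\sum_\alpha u_\alpha)$ for $u\in N$, where the $u_\alpha$ are the coordinates along the simple roots. This character is non-degenerate and trivial on $N_H$, and
$$\psi\circ\sigma=\psi\circ c=\psi^{-1},\qquad\psi\circ\sigma'=\psi .$$
Let $e_\psi$ be the corresponding idempotent. Put $\Gamma=\mathcal O[G]e_\psi$ and $\mathcal A=e_\psi\mathcal O[G]e_\psi$.

Let $\mathbf H^*$ be the dual group, $\mathbf T^*$ the dual torus, and $\varphi$ the endomorphism of $\mathbf T^*$ dual to $\sigma$. Choose a Frobenius endomorphism $\sigma^*$ of $\mathbf H^*$ acting on $\mathbf T^*$ by $t\mapsto\varphi(t)^{-1}$. Its fixed group $H^*$ is dual to $H^{\rm op}$, and the fixed group $G^*$ of its square is dual to $G$.

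If $\mathbf M$ is a $\sigma$-stable standard Levi subgroup, the dual standard Levi subgroup $\mathbf M^*$ is $\sigma^*$-stable. We put $M^*=\mathbf M^*\cap G^*$ and $M_H^*=\mathbf M^*\cap H^*$. The group $M_H^*$ is dual to $M^{\rm op}$.

**4.2.** We recall standard facts from [DL, §§5, 7, 10], [BM] and [Hi]. Centralizers of semisimple elements of $\mathbf H^*$ are connected. Hence two semisimple elements of $G^*$, or of $H^*$, are conjugate in that group as soon as they are conjugate in $\mathbf H^*$. Each pair $(\mathbf S,\theta)$, consisting of a rational maximal torus and a character of its rational points, has a semisimple class as its *label*.

1. The generic $\overline{\mathbb Q}_\ell$-representations $\Pi_s$ of $G$ correspond to the semisimple classes of $G^*$. If $(\mathbf S,\theta)$ has label $s$, then $\Pi_s$ is the only generic constituent of $R_{\mathbf S}(\theta)$, and has multiplicity $\pm1$.

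2. We have $\Pi_s\circ c\simeq\Pi_s^\vee$. Moreover $\Pi_s\circ\sigma'\simeq\Pi_s$ if and only if the class of $s$ meets $H^*$.

3. For $s\in H^*$, put $m(s)=|C_{H^*}(s)|_p^2/|C_{H^*}(s)|$. The generic representation $\Pi_s^{\rm op}$ of $H^{\rm op}$ satisfies
$$\dim\Pi_s^{\rm op}=|H^{\rm op}|_{p'}\,m(s)=\frac{\#\{\text{pairs }(\mathbf S,\theta_0)\text{ for }H^{\rm op}\text{ with label }s\}}{|H^{\rm op}|_p}.$$

4. The Jacquet module of $\Pi_s$ for a Levi subgroup $M$ is the sum of the generic representations $\Pi_{M,t}$, each taken once. Here $t$ runs over the classes of $M^*$ contained in the class of $s$.

5. Let $s$ be $\ell$-regular. The central idempotents of the irreducible representations whose label has $\ell$-regular part $s$ add up to an element $b_s$ of $\mathcal O[G]$. The projective module $b_s\Gamma$ is indecomposable. Its simple quotient $\tau_s$ is generic, and all generic $\overline{\mathbb F}_\ell$-representations arise in this way. For each $\ell$-element $y\in C_{G^*}(s)$, the representation $\tau_s$ occurs in the reduction of $\Pi_{sy}$.

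The *Bessel function* of $\Pi_s$ is $B_s(g)=\operatorname{tr}(ge_\psi\mid\Pi_s)$.

**Theorem 4.1.** *If the class of $s$ does not meet $H^*$, then $\Pi_s$ is not distinguished. If $s\in H^*$, then $\dim\Pi_s^H=1$ and*
$$\sum_{h\in H}B_s(h)=\frac{|G|}{|H^{\rm op}|}\cdot\frac{\dim\Pi_s^{\rm op}}{\dim\Pi_s}.\tag{4.1}$$

The multiplicities of all irreducible representations were determined by Lusztig [Lu]. For generic ones, we will recover them from (4.1).

**4.3.** The group $G$ is the disjoint union of the cells $NnN$, where $n\in G$ normalizes $\mathbf T$. Call $n$ *relevant* if $\psi(nun^{-1})=\psi(u)$ for all $u\in N\cap n^{-1}Nn$. The elements $e_\psi ne_\psi$ with $n$ relevant form a basis of $\mathcal A$. A cell is relevant if and only if some Bessel function is non-zero on it.

By 4.2(2), the function $g\mapsto B_s(c(g)^{-1})$ is a matrix coefficient of $\Pi_s$. It has the same equivariance as $B_s$ and the same value at $1$, so it equals $B_s$. Therefore
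$$c(n)=n^{-1}\quad\text{for all relevant }n.\tag{4.2}$$

**Lemma 4.2.** *Let $X'=\{x\in G:\sigma'(x)=x^{-1}\}$. Then $\sum_{h\in H}B_s(h)=\sum_{x\in X'}B_s(x)$.*

*Proof.* Let $n$ be relevant. Its cell meets $H$ if and only if $\sigma(n)=n$, and it meets $X'$ if and only if $\sigma'(n)=n^{-1}$. These conditions are equivalent by (4.2).

When they hold, the two intersections are $N_HnN_H$ and $\{un\sigma'(u)^{-1}:u\in N\}$, by Glauberman's lemma. The function $B_s$ equals $B_s(n)$ on both. In each case, the stabilizer of $n$ is the group of points of an $\mathbb F_q$-form of $\mathbf N\cap n\mathbf Nn^{-1}$. Both sets thus have $|N|\,q^{-\dim(\mathbf N\cap n\mathbf Nn^{-1})}$ elements. ∎

For $s\in H^*$, let $I_s$ be the isomorphism from $\Pi_s$ to $\Pi_s\circ\sigma'$ which fixes the Whittaker vector. It is an involution. Let $t(s)$ be its trace, and put $t(s)=0$ if the class of $s$ does not meet $H^*$.

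By Lang's theorem, $g\mapsto g\sigma'(g)^{-1}$ identifies $G/H^{\rm op}$ with $X'$. By Schur's lemma,
$$\sum_{g\in G}\Pi_s(g\sigma'(g)^{-1})=\frac{|G|\,t(s)}{\dim\Pi_s}\,I_s^{-1}$$
for $s\in H^*$, and the sum vanishes for the other classes. Lemma 4.2 now gives
$$\sum_{h\in H}B_s(h)=\frac{|G|}{|H^{\rm op}|}\cdot\frac{t(s)}{\dim\Pi_s}.\tag{4.3}$$

**4.4.** The next proof uses restriction of scalars in the manner of Digne [Di].

**Lemma 4.3.** *For $s\in H^*$, we have $|t(s)|\leq\dim\Pi_s^{\rm op}$.*

*Proof.* Equip $\mathbf H\times\mathbf H$ with the Frobenius $\Phi(a,b)=(\sigma'b,\sigma'a)$. Its fixed group is $G$. The exchange of factors $\iota$ commutes with $\Phi$ and induces $\sigma'$ on $G$.

For each $\sigma'$-stable maximal torus $\mathbf S$ of $\mathbf H$, choose a Borel subgroup $\mathbf S\mathbf V$ containing it, and put
$$Y_{\mathbf S}=\{g\in\mathbf H\times\mathbf H: g^{-1}\Phi(g)\in\mathbf V\times\mathbf V\}.$$
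The group $G\rtimes\langle\iota\rangle$ acts on this variety, and $G$ acts freely. The fixed locus $Y_{\mathbf S}^\iota$ is the Deligne–Lusztig variety of $\mathbf S$ for $H^{\rm op}$. Write $\mathcal L$ for Lefschetz numbers on cohomology with compact support.

Let $g\iota=ju$ be the decomposition into a $p'$-part $j\in G\iota$ and a $p$-part $u\in G$. By [DL, Theorem 3.2], we have
$$\mathcal L(g\iota,Y_{\mathbf S})=\mathcal L(u,Y_{\mathbf S}^{\,j}).$$
This vanishes unless $j^2=1$. In that case $j$ is conjugate to $\iota$, by Lang's theorem.

Let $\varepsilon_{\mathbf S}$ be the usual sign making $\varepsilon_{\mathbf S}R_{\mathbf S}(\theta_0)$ of positive degree. By [DL, 7.5], the function $\sum_{\mathbf S}\varepsilon_{\mathbf S}\mathcal L(\,\cdot\,,Y_{\mathbf S}^\iota)$ is $|H^{\rm op}|_p$ times the regular character of $H^{\rm op}$. Hence the function $\sum_{\mathbf S}\varepsilon_{\mathbf S}\mathcal L(\,\cdot\,,Y_{\mathbf S})$ on $G\iota$ is supported on the class of $\iota$, where its value is $|H^{\rm op}|_p|H^{\rm op}|$.

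Extend $\Pi_s$ to $G\rtimes\langle\iota\rangle$ by $I_s$, and pair its character with this function. We obtain
$$|H^{\rm op}|_p\,t(s)=\sum_{\mathbf S}\varepsilon_{\mathbf S}\sum_i(-1)^i\operatorname{tr}\big(\iota\mid\operatorname{Hom}_G(\Pi_s,H^i_c(Y_{\mathbf S}))\big).$$

Dudas's theorem [Du] says that the $\psi$-isotypic part of $H_c^\bullet(Y_{\mathbf S})$ lies in a single degree, where it affords the regular representation of $S=\mathbf S^{\sigma^2}$. Thus $\operatorname{Hom}_G(\Pi_s,H_c^\bullet(Y_{\mathbf S}))$ is a sum of lines, one for each character $\theta$ of $S$ with label $s$.

The involution $\iota$ permutes these lines through $\theta\mapsto\theta\circ\sigma'$. The fixed characters are those obtained by composing the norm with a character $\theta_0$ of $\mathbf S^{\sigma'}$ with label $s$. Each of them contributes $\pm1$ to the trace. We conclude by 4.2(3). ∎

**4.5.** *Proof of Theorem 4.1.* Multiply (4.3) by $\dim\Pi_s$ and sum over all classes. The left side becomes the trace of $\sum_hhe_\psi$ on the regular representation, which is $|G|/|N_H|$. Since $|N_H|=|H^{\rm op}|_p$, we get
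$$\sum_st(s)=|H^{\rm op}|_{p'}=\sum_{s\in H^*/\text{conj}}\dim\Pi_s^{\rm op}.$$
The second equality computes the dimension of the Gelfand–Graev representation of $H^{\rm op}$. By Lemma 4.3, we must have $t(s)=\dim\Pi_s^{\rm op}$ for each $s\in H^*$. This proves (4.1), and shows that these $\Pi_s$ are distinguished.

It remains to see that $\sum_s\dim\Pi_s^H$ is the number of semisimple classes of $H^*$. Identify $G/H$ with $\{x:\sigma(x)=x^{-1}\}$. By Mackey's formula, the sum counts the $N$-orbits on this set whose stabilizer lies in $\ker\psi$.

These orbits are among those of the $n$ normalizing $\mathbf T$ with $\sigma(n)=n^{-1}$, and distinct $n$ give distinct orbits. The stabilizer of $n$ is the fixed group of $u\mapsto n\sigma(u)n^{-1}$ on $N\cap nNn^{-1}$. By Lemma 2.1, it lies in $\ker\psi$ if and only if $n$ is relevant.

By (4.2), we are counting the relevant $n$ with $\sigma'(n)=n$. Their number is the trace of $\sigma'$ on $\mathcal A$. This trace is also the number of $\sigma'$-stable generic representations, and we conclude by 4.2(2). ∎

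**4.6.** An element $a\in\mathcal A$ acts on the Whittaker vector of $\Pi_s$ by a scalar $a(s)$. We thus view $\mathcal A$ as an algebra of functions on semisimple classes. We do the same for the algebra $\mathcal A^{\rm op}$ attached to $H^{\rm op}$.

Suppose that $\ell$ is good for $\mathbf H$. By Li and Shotton [LS], the algebras $\mathcal A$ and $\mathcal A^{\rm op}$ are the $\mathcal O$-spans of the Brauer characters of $G^*$ and $H^*$ in characteristic $p$. The derived group of $\mathbf H^*$ is simply connected, so the simple modules of $H^*$ extend to $\mathbf H^*$ by Steinberg's restriction theorem. Restriction of functions is therefore a surjection $\mathcal A\to\mathcal A^{\rm op}$.

**Proposition 4.4.** *If $\ell$ is good, the coinvariant module $\Gamma_H$ is free of rank one over $\mathcal A^{\rm op}$. It is generated by the class $\delta$ of $e_\psi$.*

*Proof.* Since $\Gamma$ is projective, $\Gamma_H$ is torsion-free. By Theorem 4.1, the space $\Gamma_H\otimes\overline{\mathbb Q}_\ell$ is free over $\mathcal A^{\rm op}\otimes\overline{\mathbb Q}_\ell$ with basis $\delta$.

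Let $\lambda:\Gamma_H\to\mathcal O$ send an element of the group algebra to the sum of its coefficients on $H$. By (4.1),
$$\lambda(\delta a)=\sum_sa(s)\frac{\dim\Pi_s}{|G|}\sum_{h\in H}B_s(h)=\sum_{s\in H^*/\text{conj}}a(s)\frac{\dim\Pi_s^{\rm op}}{|H^{\rm op}|}.$$
The right side is the coefficient of $1$ in the image of $a$ in $\mathcal A^{\rm op}\subseteq\mathcal O[H^{\rm op}]$. This coefficient defines a perfect pairing on $\mathcal A^{\rm op}$.

Now suppose that $\delta a\in\Gamma_H$ with $a\in\mathcal A^{\rm op}\otimes\overline{\mathbb Q}_\ell$. Then $\lambda(\delta ab)\in\mathcal O$ for all $b\in\mathcal A^{\rm op}$. Hence $a\in\mathcal A^{\rm op}$. ∎

## 5. Constant terms and distinction

We keep the notation of Section 4. Our aim is to prove Proposition 3.1.

**5.1.** Let $\mathbf M\mathbf U$ be a $\sigma$-stable standard parabolic subgroup, and $\mathbf P=\mathbf M\mathbf U^-$ its opposite. Theorem 4.1 applies to $\mathbf M$ and to the restriction $\psi_M$ of $\psi$. For $t\in M_H^*$, define $m_M(t)$ as in 4.2(3), using the centralizer in $M_H^*$.

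Let $s\in H^*$, and let $v$ be an $H$-fixed unit vector in $\Pi=\Pi_s$. Let $\xi=\Pi_{M,t}$ be a constituent of $\Pi^{U^-}$, and $v_t$ the orthogonal projection of $v$ onto $\xi$.

**Proposition 5.1.** *If the class of $t$ does not meet $M_H^*$, then $v_t=0$. If $t\in M_H^*$, then*
$$[H:P_H]\,\|v_t\|^2=\frac{m_M(t)}{m(s)}.$$

*Proof.* The vector $v_t$ is $M_H$-fixed, which gives the first assertion. Suppose that $t\in M_H^*$. Put $J=\operatorname{tr}(e_He_\psi\mid\Pi)$ and $J_M=\operatorname{tr}(e_{M_H}e_{\psi_M}\mid\xi)$. By (4.1),
$$\dim\Pi\cdot J=\frac{|G|\,m(s)}{|H||N_H|},\qquad\dim\xi\cdot J_M=\frac{|M|\,m_M(t)}{|M_H||N_H\cap M|}.\tag{5.1}$$

Let $e$ be the product of $e_{U^-}$ and the central idempotent of $\xi$. The only generic representation on which $e$ is non-zero is $\Pi$. We may therefore compute the traces of $ee_\psi$ and $e_Hee_\psi$ on $\Pi$ in the regular representation, from their coefficients at $1$.

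The product map $U^-\times M\times U\to G$ is injective. Its image meets $H$ in $U^-_HM_HU_H$, and $\psi$ is trivial on $U_H$. Since $|U_H|^2=|U|$, we find
$$\dim\Pi\cdot\operatorname{tr}(ee_\psi)=\frac{|G|\dim\xi}{|U|^2|M|},\qquad\dim\Pi\cdot\operatorname{tr}(e_Hee_\psi)=\frac{|G||M_H|\dim\xi\cdot J_M}{|H||U||M|}.\tag{5.2}$$

Let $w$ be a unit Whittaker vector of $\Pi$. Then $ew$ is a Whittaker vector of $\xi$, of squared norm $\operatorname{tr}(ee_\psi)$. The spaces $\Pi^H$ and $\xi^{M_H}$ are lines, so
$$|\operatorname{tr}(e_Hee_\psi)|^2=|\langle w,v\rangle|^2\,|\langle ew,v_t\rangle|^2=J\,J_M\,\|v_t\|^2\operatorname{tr}(ee_\psi).$$
Substituting (5.2) gives
$$\|v_t\|^2=\frac{|G||M_H|^2}{|H|^2|M|}\cdot\frac{\dim\xi\cdot J_M}{\dim\Pi\cdot J}.$$
The result follows from (5.1). ∎

**5.2.** We can now state the obstruction to distinction. It holds for every prime $\ell\neq p$.

**Theorem 5.2.** *Suppose that $\tau_s$ is cuspidal and distinguished. Then the class of $s$ meets $H^*$. Moreover, if $\mathbf M$ is a proper $\sigma$-stable standard Levi subgroup and $s\in M_H^*$, then*
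$$\ell\ \text{ divides }\ [C_{H^*}(s):C_{M_H^*}(s)].$$

*Proof.* The module $(b_s\Gamma)_H$ is free over $\mathcal O$ and surjects onto $(\tau_s)_H\neq0$. Hence some $\Pi_{sy}$ is distinguished. The class of $sy$ then meets $H^*$, and so does that of its $\ell$-regular part $s$.

Suppose that $s\in M_H^*$. Let $b\in\mathcal O[M]$ be the idempotent attached to $s$ by 4.2(5), and put
$$z=\sum_{h\in H/P_H}h\,e_{U^-}b\,h^{-1}\in\mathcal O[G].$$
This element commutes with $H$, so it acts on $H$-coinvariants. It kills $\tau_s$, which is cuspidal. It is therefore not invertible on $(b_s\Gamma)_H$, and one of its eigenvalues is not a unit.

Put $C=C_{H^*}(s)$ and $C_M=C_{M_H^*}(s)$. By Theorem 4.1, the eigenvalues are those of $z$ on the lines $\Pi_{sy}^H$, where $y$ is an $\ell$-element of $C$. On such a line, $z$ acts by $[H:P_H]\,\|e_{U^-}bv\|^2$. By Proposition 5.1, this equals
$$\sum_{y'}\frac{m_M(sy')}{m(sy)}=\sum_{y'}[C_C(y'):C_{C_M}(y')]\cdot q^{\dim C_{\mathbf M^*}(sy')-\dim C_{\mathbf H^*}(sy')}.\tag{5.3}$$
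Here $y'$ runs over the classes of $C_M$ which are $C$-conjugate to $y$.

Let the $\ell$-element $y'$ act on the $\mathbb F_q$-points of the Lie algebra of $C_{\mathbf H^*}(s)$. Counting fixed points gives
$$q^{\dim C_{\mathbf H^*}(sy')}\equiv q^{\dim C_{\mathbf H^*}(s)}\pmod\ell,$$
and likewise for $\mathbf M^*$. The sum of the indices in (5.3) is the number of fixed points of $y$ on $C/C_M$, which is congruent to $[C:C_M]$.

Every eigenvalue is thus congruent to $[C:C_M]$ times a power of $q$. The theorem follows. ∎

**5.3.** We now assume that $\ell$ is odd and larger than the number of positive roots.

**Theorem 5.3.** *Suppose that $\tau_s$ is cuspidal and distinguished, with $s\in H^*$. Then there is an $\ell$-element $y\in C_{H^*}(s)$ such that $\Pi_{sy}$ is cuspidal and distinguished. Moreover, every $H$-invariant form on $\tau_s$ is the reduction of an $H$-invariant form on a lattice of $\Pi_{sy}$ surjecting onto $\tau_s$.*

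*Proof.* Let $D$ be a Sylow $\ell$-subgroup of $C_{H^*}(s)$. It normalizes a $\sigma^*$-stable maximal torus of $C_{\mathbf H^*}(s)$ [SS, II.5.19]. Since $\ell\nmid|W|$, it lies in this torus. Let $\mathbf E$ be the connected centralizer of $s$ and $D$. It is a $\sigma^*$-stable reductive group whose centre contains $s$ and $D$.

*Step 1: $\mathbf E$ is a torus.* Suppose not. By Lang's theorem, $\mathbf E$ has a $\sigma^*$-stable maximal torus and a system of positive roots which $\sigma^*$ sends to its opposite. The sum $\nu$ of the positive coroots is a non-central cocharacter satisfying $\sigma^*\nu=-q\nu$.

Write $\nu=g\nu_0g^{-1}$, where $\nu_0$ is a dominant cocharacter of $\mathbf T^*$. Then $\varphi\nu_0$ and $q\nu_0$ are conjugate and dominant, hence equal. The centralizer of $\nu_0$ is therefore $\mathbf M^*$ for a proper $\sigma$-stable standard Levi subgroup $\mathbf M$. Moreover $g^{-1}\sigma^*(g)\in\mathbf M^*$. By Lang's theorem, we may take $g\in H^*$.

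After conjugation in $H^*$, both $s$ and $D$ thus lie in $M_H^*$. This contradicts Theorem 5.2.

*Step 2: choice of $y$.* By Step 1, the roots of $C_{\mathbf H^*}(s)$ are non-trivial on $D$. Their kernels are fewer than $\ell$ subgroups, each of index at least $\ell$, so they do not cover $D$. Choose $y\in D$ outside them. Then the centralizer of $sy$ is a torus, and $\Pi=\Pi_{sy}$ is distinguished by Theorem 4.1.

*Step 3: $\Pi$ is cuspidal.* Suppose not. Since $sy$ is regular, $\Pi$ is irreducibly induced from a cuspidal representation $\xi$ of a proper Levi subgroup $L$ of $G$. Its Jacquet module for a parabolic subgroup $Q=LV$ is the sum of the conjugates of $\xi$ under the relative Weyl group $W(L)$, which are distinct.

Let $b\in\mathcal O[L]$ be the idempotent of 4.2(5) which fixes $\xi$. The element $\sum_{g\in G/Q}g\,e_Vb\,g^{-1}$ is central in $\mathcal O[G]$. Taking traces shows that it acts on $\Pi$ by the order of the stabilizer of $b$ in $W(L)$. This order is prime to $\ell$. But the element kills $\tau_s$, which occurs in the reduction of $\Pi$. This is a contradiction.

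*Step 4: the form lifts.* Let $w$ and $\widetilde w$ be Whittaker vectors of $\tau_s$ and $\Pi$. By 4.2(5), the lattice $\Gamma\widetilde w$ surjects onto $\tau_s$, sending $\widetilde w$ to $w$. By (4.1), there is an invariant form $\widetilde\lambda$ on $\Pi$ with $\widetilde\lambda(\widetilde w)=1$.

The induced form $\gamma\mapsto\widetilde\lambda(\gamma\widetilde w)$ on $\Gamma_H$ sends $\delta a$ to $a(sy)$. It is integral by Proposition 4.4. An invariant form $\lambda$ on $\tau_s$ induces the form on $\Gamma_H$ sending $\delta a$ to $\lambda(w)$ times the reduction of $a(sy)$. By Proposition 4.4 again, $\lambda$ is $\lambda(w)$ times the reduction of $\widetilde\lambda$. ∎

**5.4.** For representations that have a lift, we get a classification.

**Corollary 5.4.** *Suppose that $\tau_s$ is cuspidal and has a lift. The following are equivalent:*

1. *$\tau_s$ is distinguished;*
2. *$\tau_s$ has a distinguished lift;*
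3. *some regular semisimple element of $H^*$ has $\ell$-regular part conjugate to $s$.*

*Proof.* Clearly (2) implies (1), and (1) implies (3) by Step 2 above.

Assume (3), with regular element $sy$. Let $\Pi_{sy_1}$ be a lift of $\tau_s$. It is cuspidal, so by 4.2(4) the element $sy_1$ lies in no proper Levi subgroup of $G^*$. Its centralizer, being quasi-split, must then be a torus.

The Sylow $\ell$-subgroups of $C_{G^*}(s)$ are abelian. Hence the tori $C_{G^*}(sy)$ and $C_{G^*}(sy_1)$ are the centralizers in $C_{G^*}(s)$ of Sylow subgroups, and are conjugate. It follows that $\dim\Pi_{sy}=\dim\Pi_{sy_1}=\dim\tau_s$. Thus $\Pi_{sy}$ is a lift, and it is distinguished by Theorem 4.1. ∎

*Proof of Corollary 1.3.* Use the notation of Section 3. The group $K$ is the product of $K_0$ and the centre, and $\mathsf H$ has connected centre. The representation $\tau=\rho|_{\mathcal G}$ is generic. Taking $K_{0+}$-invariants in a lift of $\pi$ gives a lift of $\tau$.

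The proof of Corollary 5.4 shows that all generic cuspidal representations whose reduction contains $\tau$ have the same dimension. They are therefore all lifts of $\tau$. If $\pi$ is $\mu$-distinguished, the representation $\widetilde\pi$ of §3.5 is thus a lift of $\pi$.

Conversely, a $\mu$-distinguished cuspidal lift is compactly induced from a lift of $\rho$. Mackey's formula provides an equivariant form on a conjugate of that finite-dimensional representation. Scaling this form and reducing it shows that $\pi$ is $\mu$-distinguished. ∎

**5.5.** *Proof of Proposition 3.1.* Suppose first that the centre is connected, rather than the group being simply connected. A left $H$-invariant generic cusp form is a sum of coefficients $g\mapsto\lambda(gv)$, where $\lambda$ is an invariant form on a generic cuspidal representation. By Theorem 5.3, each of these is the reduction of an integral, left $H$-invariant coefficient of a cuspidal $\ell$-adic representation.

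Now let $\mathbf H$ be simply connected and semisimple. Embed it as the derived group of a group $\widetilde{\mathbf H}$ with connected centre. Let $Z$ be the $\ell$-part of the centre of $\widetilde G$. Since $\ell$ does not divide the order of the centre of $\mathbf H$, the group $G\times Z$ has index prime to $\ell$ in $\widetilde G$. It meets $\widetilde H$ in $H\times Z^\sigma$.

Given a left $H$-invariant generic cusp form $f$ on $G$, put
$$f_1(hgz)=f(g),\qquad h\in\widetilde H,\ g\in G,\ z\in Z,$$
and extend $f_1$ by zero to $\widetilde G$. This is well defined. The translates of $f_1$ span a representation of $\widetilde G/Z$ whose restriction to $G$ is a direct sum of generic cuspidal representations. Since the index is prime to $\ell$, this representation is semisimple.

Thus $f_1$ is a left $\widetilde H$-invariant generic cusp form. Lift it by the first case, and restrict the lift to $G$. ∎

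This completes the proof of Theorem 1.2.

**5.6.** We end with three examples.

1. *General linear groups.* Here $H^*=\mathrm U_n(q)$. A $\sigma$-self-dual cuspidal $\tau_s$ has $C_{H^*}(s)=\mathrm U_r(q^k)$ with $n=rk$. If $r\geq2$, apply Theorem 5.2 to the Levi subgroup of type $(k,n-k)$. It shows that distinction requires $(-q^k)^r\equiv1$ mod $\ell$. For every odd $\ell$, this recovers the necessary condition proved in [KMS2] for finite Galois pairs.

2. *Odd orthogonal groups.* Let $\mathbf H=\mathrm{SO}_{2n+1}$, and let $\ell$ be an odd prime dividing $q^{2n}+1$. By [GHM], the representation $\tau_1$ is cuspidal if a Sylow $\ell$-subgroup of $G$ lies in no proper Levi subgroup, which is the case here. It is $\sigma$-self-dual, and it occurs in the reduction of the Steinberg representation, which is distinguished. Yet $\tau_1$ is not distinguished. Indeed, for $\mathbf M=\mathrm{GL}_1\times\mathrm{SO}_{2n-1}$, the index in Theorem 5.2 is a power of $q$ times $(q^{2n}-1)/(q+1)$, which is prime to $\ell$.

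3. *The group $G_2$.* Take $\ell=3$ and $p\geq5$. By [GHM], the representation $\tau_1$ of $G_2(q^2)$ is cuspidal. It is distinguished, because (4.1) gives
$$\sum_{h\in H}B_1(h)=(q^2+1)(q^6+1)\not\equiv0\pmod 3.$$
The elliptic tori of $G_2(q^2)$ have orders $(q^2+1)^2$ and $q^4\pm q^2+1$. Their only non-trivial $3$-elements are central in a subgroup $\mathrm{SL}_3$, hence singular. So $\tau_1$ occurs in the reduction of no cuspidal representation. Inflate $\tau_1$ to a hyperspecial subgroup of $G_2(F)$ and induce compactly. The result is a distinguished non-singular cuspidal representation for which the conclusion of Theorem 1.2 fails.

## References

[AM] U. K. Anandavardhanan and N. Matringe, *Test vectors for finite periods and base change*, Adv. Math. 360 (2020).

[BM] M. Broué and J. Michel, *Blocs et séries de Lusztig dans un groupe réductif fini*, J. reine angew. Math. 395 (1989).

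[CLL] P. Cui, T. Lanard and H. Lu, *Modulo $\ell$ distinction problems*, arXiv:2203.14788.

[DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[Di] F. Digne, *Descente de Shintani et restriction des scalaires*, J. London Math. Soc. 59 (1999).

[Du] O. Dudas, *Deligne–Lusztig restriction of a Gelfand–Graev module*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[Fi] J. Fintzen, *Tame cuspidal representations in non-defining characteristics*, Michigan Math. J. 72 (2022).

[GHM] M. Geck, G. Hiss and G. Malle, *Cuspidal unipotent Brauer characters*, J. Algebra 168 (1994).

[HM] J. Hakim and F. Murnaghan, *Distinguished tame supercuspidal representations*, Int. Math. Res. Pap. (2008).

[Hi] G. Hiss, *Regular and semisimple blocks of finite reductive groups*, J. London Math. Soc. 41 (1990).

[Ka1] T. Kaletha, *Regular supercuspidal representations*, J. Amer. Math. Soc. 32 (2019).

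[Ka2] T. Kaletha, *Supercuspidal L-packets*, arXiv:1912.03274.

[KMS1] R. Kurinczuk, N. Matringe and V. Sécherre, *Cuspidal $\ell$-modular representations of $\mathrm{GL}_n(F)$ distinguished by a Galois involution*, Forum Math. Sigma 13 (2025).

[KMS2] R. Kurinczuk, N. Matringe and V. Sécherre, *Cuspidal $\ell$-modular representations of $\mathrm{GL}_n(F)$ distinguished by a Galois involution, II*, arXiv:2604.01931.

[LL] J. Liu and H. Lu, *The modulo distinction problem for $D^\times$*, arXiv:2610.16877.

[LS] T.-J. Li and J. Shotton, *On endomorphism algebras of Gelfand–Graev representations II*, Bull. London Math. Soc. 55 (2023).

[Lu] G. Lusztig, *$G(\mathbb F_q)$-invariants in irreducible $G(\mathbb F_{q^2})$-modules*, Represent. Theory 4 (2000).

[Pr] D. Prasad, *A "relative" local Langlands correspondence*, arXiv:1512.04347.

[Se] V. Sécherre, *Supercuspidal representations of $\mathrm{GL}_n(F)$ distinguished by a Galois involution*, Algebra Number Theory 13 (2019).

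[SS] T. A. Springer and R. Steinberg, *Conjugacy classes*, in Lecture Notes in Math. 131, Springer (1970).

[Yu] J.-K. Yu, *Construction of tame supercuspidal representations*, J. Amer. Math. Soc. 14 (2001).
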